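# Real points of moduli spaces of principal bundles on a real curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Hurtubise proved that, in genus at least 3, the smooth real points of the moduli space of stable $G$-bundles on a real curve are the pseudo-real bundles in the smooth locus. We treat the whole projective moduli space in every genus $g\ge2$. For reductive $G$, a real point is pseudo-real exactly when the real locus has full dimension there. For almost simple $G$, we determine exactly when all stable real points, or all real points, are pseudo-real. For simply connected $G$, the real locus is connected, for every real form and every real curve of genus $g\ge 2$.

## 1. Introduction

Let $X$ be a compact connected Riemann surface of genus $g\ge2$ with an antiholomorphic involution $\sigma$. The fixed set of $\sigma$ consists of $k\le g+1$ circles, called *ovals*. If $k=g+1$, then $X$ is an *M-curve*.

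Let $G$ be a connected complex reductive group with centre $Z$ and an antiholomorphic involution $\sigma_G$. Let $M=\bigsqcup_{d\in\pi_1(G)}M_d$ be the moduli space of semistable $G$-bundles. Its points are the isomorphism classes of polystable bundles. Each $M_d$ is an irreducible projective variety of dimension
$$D=(g-1)\dim G+\dim Z.$$
Write $M(\mathbb R)$ for the fixed set of the involution $\eta:E\mapsto\sigma^*\overline E$, with its Euclidean topology.

A *lift* on a bundle $E$ is an antiholomorphic map $t:E\to E$ covering $\sigma$, with $t(ea)=t(e)\sigma_G(a)$ for $a\in G$. A polystable bundle defines a real point exactly when it has a lift. A bundle is *pseudo-real* if it has a lift with $t^2\in Z$. The element $t^2$ is then automatically fixed by $\sigma_G$. We call a point of $M(\mathbb R)$ *pseudo-real* if its polystable representative is, and *exotic* otherwise.

### Previous results

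- Biswas and Hurtubise [BH, Theorem 1.3] proved that, for $g\ge3$, a smooth point of the stable locus is real if and only if it is pseudo-real. Their argument applies to stable bundles with $\operatorname{Aut}E=Z$, also when $g=2$. For Higgs bundles see [BG].
- For $GL_n$ with its split form, all stable real points are pseudo-real, while the sum of a real and a quaternionic bundle can be exotic [BHH, S].
- Biswas, García-Prada and Hurtubise [BGH] proved that the semistable pseudo-real bundles of one fixed *real topological type* form a connected moduli space. The number of these types can grow exponentially with $k$.
- Schaffhauser and Scognamiglio [SS] determined the components of the whole of $M(\mathbb R)$ for $GL_n$ with its split form, and did the same for Higgs bundles. They raise the corresponding problem for other groups and real forms.

### New results

**Theorem A.** *Let $G$ be reductive and $x\in M(\mathbb R)$. The following are equivalent.*

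1. *The point $x$ is pseudo-real.*
2. *Some semistable bundle with class $x$ is pseudo-real.*
3. *The point $x$ is a limit of real points of the smooth locus of $M$.*
4. *The local dimension $\dim_xM(\mathbb R)$ equals $D$.*

*In particular, every smooth real point is pseudo-real. If $x=[E]$ is stable, then*
$$\dim_xM(\mathbb R)=\dim Z+(g-1)\max_{t\text{ a lift}}\operatorname{rank}\,(\operatorname{ad}E)^{t^2}.$$

This contains the theorem of [BH]. It needs neither smoothness nor stability, and its genus bound is sharp (Example 6.1).

**Theorem B.** *Let $G$ be almost simple.*

*(a) Every stable point of $M(\mathbb R)$ is pseudo-real if and only if $G\cong SL_n/\mu_m$ and one of the following holds:*

- *$m$ is odd;*
- *$m\equiv2\pmod4$ and $X$ is an M-curve.*

*(b) Every point of $M(\mathbb R)$ is pseudo-real if and only if the condition in (a) holds and $\sigma_G$ is inner to the compact form.*

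**Theorem C.** *Let $G$ be semisimple and simply connected, with any real form. Then $M(\mathbb R)$ is connected, and so is its pseudo-real locus.*

Theorem C solves the problem of [SS] for all simply connected groups. By Theorem B, most of these groups have exotic points, and the proof has to connect them as well. We do not count components for groups that are not simply connected.

The implication (3)$\Rightarrow$(1) of Theorem A is an instance of the specialization principle behind the Lang–Nishimura theorems for stacks [BV, BIS]; we prove it directly. For lifting real points of GIT quotients, see also [Ac]. The use of centralizers to study fixed loci follows [GR]. Joining different topological types through strictly polystable bundles is the strategy of [SS].

### Conventions

We use the following standard facts [R1, R2, RR, AnB].

- A bundle $E$ is semistable, or polystable, exactly when $\operatorname{ad}E$ is.
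- A polystable $E$ has a reductive automorphism group, and is stable exactly when $\operatorname{Aut}(E)/Z$ is finite.
- The vector bundle associated with a semistable bundle and an irreducible representation is semistable.

The automorphisms and lifts of $E$ together form a group $\widehat A(E)$, in which $Z$ is normal. We call automorphisms *even* and lifts *odd*.

Suppose $\operatorname{Ad}(a)\circ\sigma_G$ is another real form, so that $a\sigma_G(a)\in Z$. Replacing $t$ by $e\mapsto t(e)a^{-1}$ matches the lifts for the two forms and changes their squares by a central element. We may therefore change $\sigma_G$ freely within its inner class.

## 2. A local model and the proof of Theorem A

Fix $d$ and a point $x_0\in X$ with $\sigma x_0\ne x_0$. Let $R$ parametrize the semistable bundles $F$ of type $d$, together with a point of $F_{x_0}$ and a point of $F_{\sigma x_0}$.

These framed bundles have no nontrivial automorphisms. Indeed, let $a$ be an automorphism that is trivial at $x_0$, and let $V$ be an irreducible representation. Then $a-1$ is a section of the semistable degree zero bundle $\operatorname{End}F(V)$. It vanishes at a point, so it is zero.

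Thus $R$ is a smooth irreducible algebraic space. It is a principal bundle with group $B=G\times G$ over the stack of semistable bundles of type $d$. By its GIT construction, $M_d$ is a good moduli space for this stack. Hence $R\to M_d$ is affine and $M_d=R/\!/B$ [Al]. The closed orbits correspond to polystable bundles.

If $\eta$ preserves $M_d$, conjugating the bundle and exchanging the two framings gives an antiregular involution of $R$. It extends the action of $B$ to $\widehat B=B\rtimes\mathbb Z/2$. The stabilizer in $\widehat B$ of a framed bundle $F$ is $\widehat A(F)$, with $Z$ embedded diagonally in $B$.

Let $E$ be polystable with $[E]$ real. Put
$$A=\operatorname{Aut}E,\qquad \widehat A=\widehat A(E),\qquad N=H^1(X,\operatorname{ad}E).$$
On $N$, even elements of $\widehat A$ act linearly, odd elements act antilinearly, and $Z$ acts trivially.

**Lemma 2.1.** *There are an $\eta$-invariant open neighbourhood $U$ of $[E]$, a saturated $\widehat A$-invariant open neighbourhood $W$ of $0\in N$, and a $\widehat B$-equivariant biholomorphism*
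$$B\times^AW=\widehat B\times^{\widehat A}W\longrightarrow R|_U.$$
*It sends $[1,0]$ to a framing of $E$ and induces $W/\!/A\cong U$.*

*Proof.* We make the choices in Luna's slice theorem [Lu] equivariant. Let $R_0$ be the preimage of an $\eta$-invariant affine neighbourhood of $[E]$. Let $r\in R_0$ be a framing of $E$, and fix a lift $t$.

Choose an $A$-equivariant projection $T_rR\to T_r(Br)$ and average it with its conjugate by $t$. The kernel is an $\widehat A$-invariant complement to $T_r(Br)$. The Kodaira–Spencer map identifies this complement equivariantly with $N$.

Choose an $A$-equivariant morphism $f:R_0\to T_rR$ with $f(r)=0$ and $df_r=\mathrm{id}$. Replace $f$ by $\frac12(f+t^{-1}ft)$. This is a morphism with the same properties, and it is $\widehat A$-equivariant because $t^2\in A$. Put $S=f^{-1}(N)$.

By Luna's fundamental lemma, after shrinking $S$ to a saturated neighbourhood of $r$, both $B\times^AS\to R_0$ and $S\to N$ are pullbacks of étale maps between the quotients. Replace $S$ by $S\cap tS$. Finally, restrict to an invariant Euclidean neighbourhood of $[r]$ in $S/\!/A$ on which both étale maps are injective. ∎

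Write $E_v$ for the bundle corresponding to $v\in W$. The lemma has three consequences.

- **(S1)** Every semistable bundle with class in $U$ is isomorphic to some $E_v$.
- **(S2)** There is an isomorphism $\widehat A(E_v)\cong\operatorname{Stab}_{\widehat A}(v)$ respecting parity and $Z$.
- **(S3)** If $Av$ is closed, then $E_v$ is polystable.

Let $M^{rs}$ be the locus of stable bundles with automorphism group $Z$. We recall why the following known fact holds also in genus 2.

**Lemma 2.2.** *The locus $M^{rs}$ is smooth, Zariski open and dense in $M$.*

*Proof.* It is open, and stable bundles of every type exist [BHo, Proposition 2.3 and Lemma 2.1]. Smoothness follows from the ordinary slice theorem.

Let $E$ be stable and let $a\in\operatorname{Aut}(E)\setminus Z$. Then $a$ acts on $\operatorname{ad}E$ with finite order, and has a nonzero eigenbundle with eigenvalue different from 1. This eigenbundle has degree zero, being a direct summand of a semistable bundle of degree zero. By Riemann–Roch its $H^1$ is nonzero.

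So the finite group $\operatorname{Aut}(E)/Z$ acts faithfully on $H^1(X,\operatorname{ad}E)$, and a general vector has stabilizer $Z$. By the slice theorem, $M^{rs}$ meets every $M_d$. ∎

**Proof of Theorem A.** Let $E$ be the polystable representative of $x$. By (S1) and (S2), if any semistable bundle with class in $U$ is pseudo-real, then so is $E$. This proves (1)$\Leftrightarrow$(2), and shows that the pseudo-real locus is closed.

(1)$\Rightarrow$(3). A lift $t$ with $t^2\in Z$ acts on $N$ as an antilinear involution, so $N^t$ is a real form of $N$. Consider the set of $v\in W$ with $[E_v]\notin M^{rs}$. It is closed and analytic, and has empty interior by Lemma 2.2 and the irreducibility of $R$. Such a set cannot contain a neighbourhood of $0$ in $N^t$. Hence there are arbitrarily small $v\in N^t$ with $[E_v]\in M^{rs}$. These points are real by (S2).

(3)$\Rightarrow$(4). Near a smooth real point, $M(\mathbb R)$ is a manifold of dimension $D$.

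(4)$\Rightarrow$(1). The real points of $M\setminus M^{rs}$ form a set of dimension less than $D$. So $x$ is a limit of real points of $M^{rs}$. At those points every lift has central square. Since the pseudo-real locus is closed, it contains $x$.

Finally, suppose $E$ is stable. Then $N\to N/\!/A$ is the quotient by the finite group $A/Z$. Its real points are the images of the finitely many spaces $N^t$, with $t$ odd. Each $N^t$ is a real form of
$$N^{t^2}=H^1\big(X,(\operatorname{ad}E)^{t^2}\big).$$
The bundle $(\operatorname{ad}E)^{t^2}$ has degree zero and $h^0=\dim Z$. Riemann–Roch gives the formula. ∎

## 3. Real points and unitary representations

From now on $G$ is semisimple. Let $K$ be a $\sigma_G$-invariant maximal compact subgroup, and put $\theta=\sigma_G|_K$. Let $\widehat K=K\rtimes\mathbb Z/2$, where the generator of $\mathbb Z/2$ acts by $\theta$ and is also written $\theta$. The elements of $K\theta$ are *odd*.

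By changing $\sigma_G$ in its inner class, we may replace $\theta$ by any involution in the same outer class. In particular, we may take $\theta$ to preserve a pinning.

Let $\Gamma$ be the group of all transformations of the universal cover $\widetilde X$ that cover $\mathrm{id}$ or $\sigma$. It contains $\pi=\pi_1(X)$ with index two. Define
$$\Pi=\{(\gamma,j)\in\Gamma\times\mathbb Z:\ j\text{ is even}\iff\gamma\in\pi\},\qquad \deg(\gamma,j)=j.$$
The kernel of $\deg$ is $\pi$. The element $h=(1,2)$ is central, and $\Pi/\langle h\rangle=\Gamma$. Fix $\gamma_0\in\Gamma\setminus\pi$. Then $\Pi=\pi\rtimes\mathbb Z$, with $\mathbb Z$ generated by $(\gamma_0,1)$.

For $\rho:\pi\to K$, put $E_\rho=(\widetilde X\times G)/\pi$. Ramanathan's theorem [R1] gives a homeomorphism $\operatorname{Hom}(\pi,K)/K\cong M$. Moreover $\operatorname{Aut}E_\rho=Z_G(\rho(\pi))$, which is the complexification of $Z_K(\rho(\pi))$.

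An *extension* of $\rho$ is a homomorphism $\varphi:\Pi\to\widehat K$ that restricts to $\rho$ and sends elements of odd degree to odd elements.

**Lemma 3.1.**

1. *An extension $\varphi$ defines a lift $t_\varphi$ on $E_\rho$, with $t_\varphi^2=\varphi(h)$.*
2. *The point $[E_\rho]$ is real if and only if $\rho$ has an extension.*
3. *It is pseudo-real if and only if $\rho$ has an extension with $\varphi(h)\in Z$.*
4. *If $w\in K$ commutes with $\varphi(\Pi)$, then $y\mapsto\varphi(y)w^{\deg y}$ is an extension sending $h$ to $\varphi(h)w^2$.*

*Proof.* Let $K$ act on $G$ by left multiplication, and let $\theta$ act by $\sigma_G$. Through $\varphi$, the group $\Pi$ then acts on $\widetilde X\times G$. The positive generator of $\Pi/\pi$ acts on $E_\rho$ as the required lift. This proves (1), and (4) is immediate.

The map $(x,a)\mapsto(\gamma_0x,\sigma_G(a))$ identifies $\sigma^*\overline{E_\rho}$ with $E_{\rho'}$, where $\rho'(\gamma)=\theta(\rho(\gamma_0^{-1}\gamma\gamma_0))$. If $[E_\rho]$ is real, then $\rho=a\rho'a^{-1}$ for some $a\in K$. Setting $\varphi(\gamma_0,1)=a\theta$ defines an extension. This proves (2).

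The group $Z_K(\rho(\pi))$ and the lifts $t_\varphi$, for all extensions $\varphi$, form a maximal compact subgroup of $\widehat A(E_\rho)$. A lift with central square has finite order, so it is conjugate into this subgroup. This proves (3). ∎

The classical presentation of $\Gamma$ [Ma] gives one for $\Pi$. There is the central generator $h$. For each oval there are generators $c_j$ of degree 1 and $e_j$ of degree 0, with
$$c_j^2=h,\qquad [c_j,e_j]=1\qquad(1\le j\le k).\tag{3.1}$$
If $X/\sigma$ is orientable, there are further generators $a_i,b_i$ of degree 0, with
$$e_1\cdots e_k\,[a_1,b_1]\cdots[a_p,b_p]=1,\qquad 2p+k=g+1,\quad k\ge1.\tag{3.2}$$
Otherwise there are further generators $x_i$ of degree 1, with
$$e_1\cdots e_k\,x_1^2\cdots x_q^2=h^q,\qquad q+k=g+1,\quad q\ge1.\tag{3.3}$$
M-curves are the case $p=0$ of (3.2).

## 4. Proof of Theorem B

For $G=SL_n/\mu_m$ we take $K=SU(n)/\mu_m$. We take $\theta$ to be the identity for the compact inner class, and entrywise conjugation for the split inner class. These are the only inner classes, and they coincide exactly when $n=2$.

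### 4.1. The conditions are sufficient

Assume the condition in (a), and let $m'$ be the odd part of $m$. Let $\varphi$ be an extension of $\rho$. Let $\Delta\subset SU(n)\rtimes\mathbb Z/2$ be the preimage of $\varphi(\Pi)$, and let $\tilde s\in SU(n)$ be a preimage of $s=\varphi(h)$.

We claim that $\tilde s$ is central in $\Delta/\mu_{m'}$. This is clear if $m$ is odd.

Otherwise $X$ is an M-curve, and $\Delta/\mu_{m'}$ is a central extension of $\varphi(\Pi)$ by $\{\pm1\}$. It is generated by $-1$ and by preimages $\tilde c_j,\tilde e_j$ of $\varphi(c_j),\varphi(e_j)$. By (3.1),
$$\tilde s=\pm\tilde c_j^{\,2},\qquad \tilde e_j\tilde c_j\tilde e_j^{-1}=\pm\tilde c_j$$
for every $j$. Hence $\tilde s$ commutes with every $\tilde c_j$ and $\tilde e_j$, which proves the claim.

It follows that $S=\tilde s^{\,m'}$ is central in $\Delta$. Apply Lemma 3.1(4) with $w=s^{(m'-1)/2}$. This gives an extension with image in $\varphi(\Pi)$ that sends $h$ to the class of $S$.

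If $E_\rho$ is stable, the preimage of $\rho(\pi)$ in $SU(n)$ has finite centralizer, so it acts irreducibly on $\mathbb C^n$. By Schur's lemma $S$ is scalar. Thus $E_\rho$ is pseudo-real.

Now suppose $\theta=\mathrm{id}$, with no stability assumption. Choose a unitary square root of $S^{-1}$ that is a polynomial in $S$, and rescale it to an element $w\in SU(n)$. Then $w$ commutes with $\Delta$, and $Sw^2$ is scalar. By Lemma 3.1, $E_\rho$ is pseudo-real. This proves sufficiency in (a) and (b).

### 4.2. Producing exotic points

**Lemma 4.1.** *Let $E$ be polystable with a lift $t$. Let $\mathfrak l$ be a real semisimple subalgebra, possibly zero, of $\mathfrak a=H^0(X,\operatorname{ad}E)$, fixed pointwise by $t$. Then there is a polystable bundle $E'$ such that $\widehat A(E')$ is isomorphic to the centralizer of $\mathfrak l$ in $\widehat A(E)$, compatibly with parity and $Z$.*

*In particular, if $s=t^2\notin Z$ and the centralizer of $\mathfrak l$ in $\operatorname{Aut}E$ is $Z\cup Zs$, then $E'$ is stable and exotic.*

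*Proof.* Since $\operatorname{ad}E$ is polystable of degree zero, $\mathcal O_X\otimes\mathfrak a$ is a direct summand of it. So $H^1(X,\mathcal O_X)\otimes\mathfrak a$ embeds $\widehat A$-equivariantly in $N$. On the first factor, even elements act trivially and odd elements act by the conjugation induced by $\sigma$.

As $g\ge2$, this conjugation fixes two $\mathbb C$-linearly independent vectors $\xi_1,\xi_2$. A real semisimple Lie algebra is generated by two elements [Ku]; let $y_1,y_2$ generate $\mathfrak l$. The stabilizer in $\widehat A$ of
$$v=\xi_1\otimes y_1+\xi_2\otimes y_2$$
is the centralizer of $\mathfrak l$.

We check that $Av$ is closed. Let $\lambda$ be a one-parameter subgroup of $A$ for which $\lim_{z\to0}\lambda(z)v$ exists. Then the semisimple algebra $\mathfrak l_{\mathbb C}$ lies in the parabolic subalgebra defined by $\lambda$. By Malcev's theorem, an element $u$ of the unipotent radical conjugates $\mathfrak l_{\mathbb C}$ into the centralizer of $\lambda$. The limit is therefore $uv\in Av$. By the Hilbert–Mumford criterion, $Av$ is closed.

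Rescale $v$ by a positive number so that $v\in W$, and put $E'=E_v$. The first assertion follows from (S2) and (S3).

In the special case, $\widehat A(E')/Z$ is cyclic of order four, generated by $t$. So $E'$ is stable, and no odd element has central square. ∎

We apply the lemma first to the trivial bundle, for which $\widehat A=G\rtimes\langle\sigma_G\rangle$.

### 4.3. Groups not of type $A$

Let $\theta$ preserve a pinning, and let $\alpha_0$ be the highest root. Outside type $A$, the extended Dynkin diagram shows that exactly one simple root $\beta$ is not orthogonal to $\alpha_0$, and that $\langle\beta,\alpha_0^\vee\rangle=1$. Since $\langle\alpha_0,\alpha_0^\vee\rangle=2$, the coefficient of $\beta$ in $\alpha_0$ is 2.

The element $u=\alpha_0^\vee(i)\in K$ is fixed by $\theta$. The lift $t=u\theta$ on the trivial bundle has square $s=\alpha_0^\vee(-1)$. We have $\beta(s)=-1$, while $\alpha_0$ and all other simple roots are trivial on $s$.

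Let $z\in G$ centralize $\mathfrak g^s$. Then $z$ lies in the maximal torus, and $\alpha_0$ and the simple roots other than $\beta$ are trivial on $z$. Hence $\beta(z)=\pm1$, so $z\in Z\cup Zs$. In particular, the reductive algebra $\mathfrak g^s$ is semisimple.

Apply Lemma 4.1 to its real form $\mathfrak l=\mathfrak g^t$. This gives a stable exotic point.

### 4.4. The split inner class of $SL_n/\mu_m$, with $n\ge3$

Put $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. On the trivial bundle take $t=\operatorname{diag}(J,I_{n-2})\,\theta$. It fixes
$$\mathfrak l=\mathfrak{su}(2)\oplus\mathfrak{sl}_{n-2}(\mathbb R).$$
The odd elements centralizing $\mathfrak l$ have the form $\operatorname{diag}(\lambda I_2,\mu I_{n-2})\,t$. Their squares are
$$\operatorname{diag}(-|\lambda|^2I_2,\ |\mu|^2I_{n-2}),$$
which are never scalar. Lemma 4.1 gives an exotic point.

### 4.5. The remaining cases with $m$ even

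Suppose that $m$ is even and the condition in (a) fails. Put $r=2$ if $X$ is not an M-curve, and $r=4$ if it is. In both cases $r$ divides $m$.

**Lemma 4.2.** *For either choice of $\theta$, there is a parity-preserving homomorphism $\varphi:\Pi\to PU(r)\rtimes\mathbb Z/2$ such that $s=\varphi(h)$ has order two and the centralizer of $\varphi(\pi)$ in $PU(r)$ is $\{1,s\}$.*

*Proof for $r=2$.* For either $\theta$, the target is isomorphic to $SO(3)\times\mathbb Z/2$. So it suffices to define a homomorphism to $SO(3)$.

Inside $O(2)\subset SO(3)$, choose a quarter turn $u\in SO(2)$ and an element $f\notin SO(2)$. Put $s=u^2$. The centralizer of $O(2)$ is $\{1,s\}$. We send $h$ to $s$ and every $c_j$ to $u$, and arrange that $\varphi(\pi)$ is dense in $O(2)$.

In case (3.2) we have $p\ge1$. Choose $y\in SO(2)$ of infinite order, and set
$$a_1\mapsto f,\qquad b_1\mapsto y,\qquad e_1\mapsto[f,y]^{-1}.$$
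Send the remaining generators to 1. The relations hold, and $\varphi(\pi)$ contains $f$ and $y$.

In case (3.3), send $x_1$ to $f$. Send the $g$ generators $x_2,\dots,x_q,e_1,\dots,e_k$ into $SO(2)$. The only constraint on their images is (3.3). Since $g\ge2$, one image can be chosen to be an element $y$ of infinite order. Then $\varphi(\pi)$ contains $[f,y]=y^{-2}$. It also contains $\varphi(x_1z^{-1})\notin SO(2)$, where $z$ is any other generator of degree 1.

*Proof for $r=4$.* Here $k\ge3$ and $p=0$. Write $\mathbb C^4=\mathbb C^2\oplus\mathbb C^2$ and put $s=\operatorname{diag}(I,-I)$. We give odd elements $C,C'$ and an even element $y$ such that, modulo scalars, $C^2=C'^2=s$ and $y$ commutes with $C$. We then define $\varphi$ by
$$c_1,c_2\mapsto C,\qquad e_1\mapsto y,\qquad e_2\mapsto y^{-1},\qquad c_j\mapsto C',\ \ e_j\mapsto1\quad(j\ge3).$$

Suppose $\theta=\mathrm{id}$, and omit the factor $\mathbb Z/2$ from the notation. Let $P_1,P_2,P_3$ be the Pauli matrices. Choose a real $\tau$ such that $b=\exp(i\tau(P_1+P_2))$ has infinite order. Set
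$$C=\operatorname{diag}(P_3,iP_3),\qquad C'=\operatorname{diag}(P_3b,iP_3),\qquad y(v,w)=(P_1w,v).$$
Then $C^2=C'^2=s$ and $yCy^{-1}=-iC$.

The group $\varphi(\pi)$ contains $y$ and $C^{-1}C'=\operatorname{diag}(b,I)$. So its closure contains a circle in $SU(2)\times1$. Conjugation by $y^2=\operatorname{diag}(P_1,P_1)$ gives a different circle, and the two circles generate $SU(2)\times1$. Conjugation by $y$ then gives $1\times SU(2)$.

Suppose instead that $\theta$ is conjugation, so that odd elements are antiunitary maps modulo scalars. Set
$$C(v,w)=(\bar v,J\bar w),\qquad C'(v,w)=(i\bar w,\bar v).$$
Then $C^2=s$ and $C'^2=is$. Let $T_1\subset SU(2)$ be the diagonal circle, and let $y$ be a topological generator of $SO(2)\times T_1$. It commutes with $C$.

The closure of $\varphi(\pi)$ contains $SO(2)\times T_1$. It is normalized by $C'$, so it also contains $T_1\times SO(2)$, and hence $SU(2)\times SU(2)$. It contains $C'C^{-1}$ as well.

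In both cases the closure of $\varphi(\pi)$ contains the image of $SU(2)\times SU(2)$ and an element exchanging the two summands. A matrix commuting projectively with the perfect group $SU(2)\times SU(2)$ commutes with it, so it equals $\operatorname{diag}(\lambda I,\mu I)$. Commuting projectively with the exchange forces $\lambda=\pm\mu$. ∎

Write $\mathbb C^n=\mathbb C^r\otimes\mathbb C^{n/r}$. Since $r\mid m$, the map $a\mapsto a\otimes1$ defines a $\theta$-equivariant homomorphism
$$\iota:PU(r)=SU(r)/\mu_r\longrightarrow SU(n)/\mu_m.$$
The composite $\iota\varphi$ gives a polystable $G$-bundle $E$ with a lift $t$, and $t^2=\iota(s)\notin Z$.

The preimage of $\varphi(\pi)$ in $SU(r)$ acts irreducibly on $\mathbb C^r$. Hence $\mathfrak a=1\otimes\mathfrak{sl}_{n/r}$. The element $t^2$ acts trivially on $\mathfrak a$, so $\mathfrak l=\mathfrak a^t$ is a real form of $\mathfrak a$.

An automorphism of $E$ centralizing $\mathfrak l$ is represented by $a\otimes1$, where the class of $a$ in $PGL_r$ centralizes $\varphi(\pi)$. That centralizer is the complexification of $\{1,s\}$, so it equals $\{1,s\}$. The centralizer of $\mathfrak l$ in $\operatorname{Aut}E$ is therefore $Z\cup Z\iota(s)$. Lemma 4.1 gives a stable exotic point.

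Sections 4.3 and 4.5 prove necessity in (a). Together with Section 4.4, they prove necessity in (b). ∎

## 5. Proof of Theorem C

The group $G$ is a product of simple factors permuted by $\sigma_G$, and $M$ decomposes accordingly. A pair of exchanged factors $G_1\times G_1$ contributes the points $(E,\sigma^*\overline E)$. These are all pseudo-real, and they form a copy of the connected moduli space of $G_1$-bundles. We may therefore assume that $G$ is almost simple.

Let $\theta$ preserve a pinning, with maximal torus $T\subset K$. The simple coroots form a basis of $\Lambda=\pi_1(T)$, and $\theta$ permutes them. Hence $T^\theta$ is connected.

The torus $T^\theta$ contains the image of the sum of the positive coroots, so its centralizer in $K$ is $T$. It follows that $T^\theta$ is a maximal torus of the centralizer $K^y$, for every $y\in T\theta$.

### 5.1. Preliminaries

We use two classical facts.

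- **(F1)** The fixed group of an automorphism of a compact simply connected Lie group is connected [Bo, Theorem 3.4].
- **(F2)** Let $H$ be compact and connected, let $\theta$ be an involution of $H$, and let $S$ be a maximal torus of $H^\theta$. Then every element of $H\theta$ is $H$-conjugate to an element of $S\theta$ [BtD, IV.4].

We also use the connectedness theorem of [BGH], in the following form.

**Proposition 5.1.** *Let $L$ be a connected complex reductive group with a real form $\sigma_L$. Let $P$ be a smooth $L$-bundle with a smooth map $t$ covering $\sigma$, such that $t(pa)=t(p)\sigma_L(a)$ and $t^2$ is a central element of $L$. Any two semistable holomorphic structures on $P$ making $t$ antiholomorphic are joined by a path of such structures.*

*Proof.* The map $t$ acts by an antilinear involution on the affine space of holomorphic structures. The segment between the two given structures is fixed. By compactness, it lies in an invariant finite-dimensional affine subspace whose Kodaira–Spencer map is surjective on a convex neighbourhood of the segment.

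In that neighbourhood the unstable locus is analytic. A Harder–Narasimhan stratum has codimension $h^1(X,V)$, where $V$ is the quotient of the adjoint bundle by the adjoint bundle of the canonical parabolic reduction [AB, §10]. For an unstable stratum $\deg V<0$, so $h^1(X,V)\ge g\ge2$. The real points of the unstable locus therefore have real codimension at least two, and do not disconnect the convex set of real points. ∎

**Lemma 5.2.** *Let $\Psi$ be a set of coroots. If $\delta\in\Lambda\cap\mathbb Q\Psi$ and $\theta\delta=-\delta$, then $\delta\in(1-\theta)\mathbb Z\Psi$.*

*Proof.* If $\theta=1$, then $\delta=0$. Otherwise the type is $A_n$, $D_n$ or $E_6$, and we identify roots with coroots.

The simple roots moved by $\theta$ form a chain $\beta_1,\dots,\beta_r$ together with its mirror image. The vectors $f_i=(1-\theta)\beta_i$ are a basis of $\Lambda^-=\{\lambda\in\Lambda:\theta\lambda=-\lambda\}$. We claim that, for every root $\alpha$,
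$$(1-\theta)\alpha=0\quad\text{or}\quad(1-\theta)\alpha=\pm(f_i+f_{i+1}+\dots+f_j).\tag{5.1}$$

In type $A_n$ we have $r=\lfloor n/2\rfloor$ and $\theta\varepsilon_a=-\varepsilon_{n+2-a}$. Put $z_a=\varepsilon_a+\varepsilon_{n+2-a}$. Every $z_a$ is one of $z_1,\dots,z_{r+1}$. Since $f_i=z_i-z_{i+1}$ and $(1-\theta)(\varepsilon_a-\varepsilon_b)=z_a-z_b$, the claim follows.

In types $D_n$ and $E_6$, normalize roots to have squared length 2. The Gram matrix of the $f_i$ is twice the Cartan matrix of $A_r$. So squared lengths in $\Lambda^-$ are multiples of 4, and the vectors of squared length 4 are the nonzero vectors listed in (5.1). Since $\theta\alpha\ne-\alpha$, we have $|\alpha-\theta\alpha|^2<8$. The claim follows.

Identify $\Lambda^-$ with the root lattice of $A_r$ in $\mathbb Z^{r+1}$, with simple roots $f_i$. By (5.1), the nonzero elements of $(1-\theta)\Psi$ are roots of $A_r$. Regard them as the edges of a graph on $r+1$ vertices. Their integral span consists of all integer vectors with sum zero on each component of the graph, so it is saturated.

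Finally, $\delta=\frac12(1-\theta)\delta$ lies in $\Lambda^-$ and in the rational span of $(1-\theta)\Psi$. It therefore lies in the integral span. ∎

Define
$$Y=\{\chi\in\operatorname{Hom}(\pi,T):\ \chi(\gamma_0\gamma\gamma_0^{-1})=\theta(\chi(\gamma))\text{ for all }\gamma\in\pi\}.$$
Every $\chi\in Y$ defines a pseudo-real point. Indeed, it has an extension with $\varphi(\gamma_0,1)=\theta$, and then $\varphi(h)$ lies in the torus $T^\theta$. Apply Lemma 3.1(4) with $w\in T^\theta$ satisfying $w^2=\varphi(h)^{-1}$.

### 5.2. Deforming to the torus

**Proposition 5.3.** *Every point of $M(\mathbb R)$ is joined in $M(\mathbb R)$ to the image of $Y$. For a pseudo-real point, the path can be taken in the pseudo-real locus.*

*Proof.* Choose an extension $\varphi$ representing the point, and put $s=\varphi(h)$. If the point is pseudo-real, choose $\varphi$ with $s\in Z$.

*Step 1: reduction to the centralizer of $s$.* Let $y_0\in\varphi(\Pi)$ be odd. By (F2), after conjugating $\varphi$ we have $y_0\in T^\theta\theta$. The element $s$ lies in $K^{y_0}$, which is connected by (F1) and has maximal torus $T^\theta$. After a further conjugation, $s\in T^\theta$.

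The centralizer $H=K^s$ is connected by (F1). It contains $T$ and is preserved by $\theta$, and $\varphi(\Pi)\subset H\cup H\theta$. We obtain a flat $H$-bundle $P=(\widetilde X\times H)/\pi$ with a connection-preserving map $t$ covering $\sigma$, where
$$t(pa)=t(p)\theta(a),\qquad t^2(p)=ps.$$
Note that $s$ is central in $H$.

*Step 2: an invariant reduction to $T$.* For $p\in P$ lying over an oval, write $t(p)=p\,a(p)$ and put $y(p)=a(p)\theta$. Then
$$y(p)^2=s,\qquad y(pb)=b^{-1}y(p)b\quad(b\in H),$$
and $y(p)$ is unchanged by parallel transport along the oval.

By (F2), some value $y$ of this function lies in $T\theta$. The points $p$ over the oval with $y(p)=y$ form a principal $H^y$-bundle. Since $y^2=s$, we have $H^y=K^y$, which is connected by (F1). So this bundle over a circle has a section. The $T$-orbit of the section is a $t$-invariant $T$-reduction over the oval.

Because $s\in T$, the map $t$ induces an involution of $P/T$. We have just found an equivariant section of $P/T$ over the ovals. Choose an invariant triangulation of $X$ in which the simplices not contained in the ovals are permuted freely. The fibre $H/T$ is connected and simply connected. We can therefore extend the section over one simplex from each pair, in order of dimension, and transport it by $t$. This gives a $t$-invariant $T$-reduction $Q\subset P$ over $X$.

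*Step 3: making its degree zero.* Let $\delta\in\Lambda$ be the degree of $Q$, and let $\Psi$ be the set of coroots of $H$.

Since $\sigma$ reverses orientation, $t$ sends any $T$-reduction of degree $\delta'$ to one of degree $-\theta\delta'$. Thus $\theta\delta=-\delta$. Since $P$ is flat, every character of $H$ vanishes on $\delta$, so $\delta\in\mathbb Q\Psi$. By Lemma 5.2, there is $\nu\in\mathbb Z\Psi$ with
$$\delta+\nu-\theta\nu=0.$$

Now $\pi_2(H/T)=\ker(\pi_1T\to\pi_1H)=\mathbb Z\Psi$. So we can alter the section of $P/T$ inside a small disc, disjoint from its mirror image, so that the degree becomes $\delta+\nu$. Applying $t$ gives an alteration inside the mirror disc, of degree $\delta-\theta\nu$. Making both alterations gives an invariant reduction of degree zero. After equivariant smoothing, we may assume that $Q$ is smooth and has degree zero.

*Step 4: the path.* The flat connections on $Q$ form a nonempty affine space, on which $t$ acts by an affine involution. Hence there is a $t$-invariant flat connection on $Q$. Its holonomy belongs to $Y$.

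This connection and the original one give two semistable holomorphic structures on $P\times_HH_{\mathbb C}$, and both make $t$ antiholomorphic. Join them by Proposition 5.1, and extend the structure group to $G$.

The resulting $G$-bundles are semistable. Indeed, their adjoint bundles are sums of vector bundles associated with irreducible $H$-modules. Each summand is semistable, and has degree zero because $P$ admits a flat connection.

All these $G$-bundles carry the lift $t$, so they define a path in $M(\mathbb R)$. If $s\in Z$, the path is pseudo-real by the implication (2)$\Rightarrow$(1) of Theorem A. ∎

### 5.3. Joining the toral points

**Proposition 5.4.** *Every point in the image of $Y$ is joined to the trivial bundle within the pseudo-real locus.*

*Proof.* Write $\chi=\prod_\alpha\alpha^\vee\circ\chi_\alpha$, where $\alpha$ runs over the simple roots and $\chi_\alpha:\pi\to U(1)$.

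If $\theta\alpha\ne\alpha$, then $\chi_\alpha$ is arbitrary and determines $\chi_{\theta\alpha}$. Since $\operatorname{Hom}(\pi,U(1))$ is connected, we can deform both to 1 within $Y$.

If $\theta\alpha=\alpha$, then $\chi_\alpha$ is $\Gamma$-invariant. It extends to a character of $\Gamma$ by sending $\gamma_0$ to a square root of $\chi_\alpha(\gamma_0^2)$. Every character of $\Gamma$ deforms to one that is trivial on the degree 0 generators and equals $\pm1$ on the degree 1 generators:

- If $k\ge1$, eliminate $e_k$ using (3.2) or (3.3). The values on the $c_j$ are $\pm1$, and all the other values are unconstrained.
- If $k=0$, the only constraint is that $x_1\cdots x_q$ has value $\pm1$.

Let $\Sigma\subset T^\theta$ be the group generated by the elements $\alpha^\vee(-1)$, for $\theta$-fixed simple roots $\alpha$. We have reduced to the case where $\chi$ has an extension that is trivial on $h$ and on the degree 0 generators, and sends each degree 1 generator $z$ to $\tau_z\theta$ with $\tau_z\in\Sigma$.

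It now suffices to show that any one $\tau_{z_0}$ can be multiplied by any generator $\alpha^\vee(-1)$ of $\Sigma$, leaving the other $\tau_z$ unchanged.

We have $\alpha(\tau_{z_0})=\pm1$. Choose $u$ on the real one-parameter subgroup of $T$ in the direction of the fundamental coweight of $\alpha$, so that $\alpha(u\tau_{z_0})=-1$. Then $u\in T^\theta$, and all other simple roots are trivial on $u$. Hence $u^2$ is central in $\widehat K$. By Lemma 3.1(4), $\chi$ also has the extension
$$h\mapsto u^2,\qquad z\mapsto u\tau_z\theta,$$
which is still trivial on the degree 0 generators.

Because $\theta$ preserves the pinning, it fixes pointwise the subgroup $SU(2)\subset K$ associated with $\alpha$. Choose a path $n_\lambda$, $0\le\lambda\le1$, in this subgroup, from 1 to a representative of the reflection in $\alpha$. Conjugate the image of $z_0$, and of no other generator, by $n_\lambda$.

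Each degree 1 generator still has square $u^2$, so the relations (3.1)–(3.3) continue to hold. Restricting to $\pi$ gives a path of pseudo-real points. At its end, $z_0$ is sent to
$$n_1(u\tau_{z_0})n_1^{-1}\theta=u\tau_{z_0}\,\alpha^\vee\big(\alpha(u\tau_{z_0})\big)^{-1}\theta=u\tau_{z_0}\,\alpha^\vee(-1)\,\theta.$$
Removing $u$ by Lemma 3.1(4) gives the required change. After finitely many such moves, every $\tau_z$ equals 1 and $\chi$ is trivial. ∎

Propositions 5.3 and 5.4 prove Theorem C. ∎

## 6. Two examples

**Example 6.1: Theorem A fails in genus one.** Let $X=\mathbb C/(\mathbb Z+i\mathbb Z)$ and $\sigma(z)=\bar z+\frac12$. Choose $\zeta\in U(1)$ with $\zeta^2\ne1$. Define a line bundle $L$ by the identifications
$$(z,w)\sim(z+1,-w)\sim(z+i,\zeta w).$$
The map $(z,w)\mapsto(\bar z+\frac12,\bar w)$ descends to $L$ and has square $-1$.

For $SL_3$ with its split form, $\mathcal O\oplus L\oplus L^{-1}$ is a real point of the moduli space. That space is $\mathbb P^2$ [Tu], so the point is smooth. The three summands are self-conjugate, of degree zero and pairwise non-isomorphic, so every lift preserves each of them. The square of a lift is positive on $\mathcal O$ and negative on $L$. Thus this smooth real point is exotic.

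**Example 6.2: a nonempty real locus can be entirely exotic.** Let $X$ have odd genus $g\ge3$ and no real points. Take $G=PGL_2$, $K=SO(3)$ and $\theta=\mathrm{id}$.

By Lemma 3.1(3), a pseudo-real point comes from a flat $SO(3)$-bundle on $X/\sigma$. Its pullback along the double cover has $w_2=0$. So the component $M_1$ with $w_2\ne0$ has no pseudo-real points.

The $\sigma$-invariant unitary characters of $\pi$ are the characters of $\Gamma$ modulo the parity character. By (3.3), with $q=g+1$ even, they form a group isomorphic to $U(1)^g\times\mathbb Z/2$. Hence $H^1(X,\mathbb F_2)^\sigma$ has dimension $g+1$, and cannot be isotropic.

Choose invariant classes $a,b$ with $a\cup b\ne0$. The sum of the flat real line bundles with classes $a$, $b$ and $a+b$ is an invariant $SO(3)$-bundle with $w_2=a\cup b$. So $M_1(\mathbb R)$ is nonempty, and all its points are exotic.

Every semistable bundle in $M_1$ is stable. Thus, contrary to a remark in [SS], the coincidence of stability and semistability does not ensure that real points are pseudo-real.
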